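\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\frr}{\mathfrak{r}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\rep}{\mathtt{rep}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\wt}{wt}

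\begin{document}

\title[A short proof of the component formula]{A short proof of the $K$-theoretic
component formula\\ for type $A$ quiver loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $K$-theoretic component formula for type $A$ quiver
loci, conjectured by Buch and Rim\'anyi and first proved by Kinser, Knutson and
Rajchgot. All orientations are handled at once, by drawing lacing diagrams inside
a single wiring diagram.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Context}
A quiver locus is the closure of an isomorphism class in a space of quiver
representations. Its equivariant classes give universal formulas for degeneracy
loci of maps of vector bundles, a subject begun by Buch and Fulton \cite{BF}.
For equioriented quivers of type $A$, Knutson, Miller and Shimozono \cite{KMS}
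wrote the cohomology class as a sum of products of Schubert polynomials indexed
by lacing diagrams. Buch \cite{Buch} and Miller \cite{Miller} lifted this
\emph{component formula} to $K$-theory. Buch and Rim\'anyi \cite{BR07} proved the
cohomological formula in every orientation and conjectured its $K$-theoretic
form. Their conjecture is the main theorem of Kinser, Knutson and Rajchgot
\cite[\S5.2]{KKR}.

\subsection{Summary of results and methods}
We reprove that theorem for every orientation and dimension vector, in any
characteristic (Theorem \ref{thm:component}). It states that the $K$-polynomial
of a quiver locus $\Omega$ is
\[
K\cQ_\Omega(\bu)=\sum_{\bw\in KW(\Omega)}(-1)^{|\bw|-\codim\Omega}\,\fG_\bw(\bu),
\]
where $\bw$ runs over $K$-theoretic lacing diagrams and $\fG_\bw$ is a product of
double Grothendieck polynomials. Apart from basic facts on permutations and the
Bruhat decomposition, we quote two results: the classification of type $A$
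representations, and the subword formula for the $K$-polynomial of a
Kazhdan--Lusztig variety (Theorem \ref{thm:KL}).

To the quiver we attach a wiring diagram $D$ with one box for each arrow. The
map $(1-L)(1-R)^{-1}$, where $L$ and $R$ are the sums of the leftward and
rightward maps of a representation, identifies $\Omega$ with a Kazhdan--Lusztig
variety for $D$. The proof of this comes down to a telescoping sum along a lace
(Proposition \ref{prop:zeta}). Hence $K\cQ_\Omega$ is a sum over the subwords of
$D$ with a given Demazure product, and we sort these by their Demazure products
in the individual boxes. The tuples of permutations with the required product
are exactly the $K$-theoretic lacing diagrams, because pushing all crossings to
the left always makes the diagram reduced (Proposition \ref{prop:KW}).

\subsection{Relation to existing literature}
The proof in \cite{KKR} treats bipartite quivers first, using the Zelevinsky map
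of \cite{KR}, a Gr\"obner degeneration, Frobenius splitting and a M\"obius
function computation. Other orientations are then reached by enlarging the quiver
and specializing, which uses the Cohen--Macaulay property of quiver loci.

The closest earlier proof is that of Lindberg and Rajchgot \cite{LR}. They replace
the degeneration by pipe dream combinatorics adapted from the equioriented papers
\cite{Yong,Buch,Miller,BFR}. They start from the bipartite ratio formula, and so
from \cite{KR}. They also use the characterization of minimal lacing diagrams in
\cite{BR07}, and they rely on \cite[\S5]{KKR} for the other orientations. The
argument below needs none of these, and the codimension formula of \cite{BR07}
comes out of it along the way.

Several of its ideas are borrowed. Cutting pipe dreams into blocks is the plan of
\cite{Yong,Buch,Miller,LR}. In the equioriented case, the tuples in Proposition
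\ref{prop:KW} are the KMS-factorizations of \cite{Buch}, and their description by
moves is \cite[Thm.~3]{BFR}; see \cite{LR} for the bipartite case. Crossings are
pushed to one side in \cite{BFR} and in \cite[Prop.~1]{BR07}. Up to transposition
and signs, our embedding is the one by which Xu and Zhang \cite{XZ} extended the
maps of \cite{Zel,KR} to all orientations, and the statement of Proposition
\ref{prop:zeta} is their theorem. They prove it by comparing rank conditions; the
factored form of the map lets us give a brief independent proof. Elkin
\cite{Elkin} has recently combined their theorem with pipe dreams on a heap to
obtain formulas, including a component formula, for Chern--Schwartz--MacPherson
classes of orbits in cohomology. That work does not treat $K$-theory.

What is offered here is thus the short direct proofs of Propositions
\ref{prop:zeta} and \ref{prop:KW} in arbitrary orientation. As in \cite{LR}, we
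obtain the formula but not the degeneration that explains it geometrically in
\cite{KKR}.

\section{Background}

Throughout, $K$ is an algebraically closed field and matrices act on row vectors.
Our conventions agree with \cite{KKR}, except that vertices are numbered from
left to right.

\subsection{Type $A$ quiver loci}
Let $Q$ have vertices $0,\dots,n$ and arrows $1,\dots,n$, where arrow $k$ joins
$k-1$ and $k$. We say that $k$ is \emph{right} if this arrow is $k-1\to k$, and
\emph{left} otherwise. Fix a dimension vector $\bd=(d_0,\dots,d_n)$, and put
$E_k=K^{d_k}$, $E=\bigoplus_kE_k$ and $d=\dim E$. The group
$GL(\bd)=\prod_kGL(E_k)$ acts by conjugation on
\[
\rep=\bigoplus_{k\text{ left}}\Hom(E_k,E_{k-1})\ \oplus
\bigoplus_{k\text{ right}}\Hom(E_{k-1},E_k).
\]
A \emph{quiver locus} $\Omega$ is the closure of an orbit $\Omega^\circ$, and
$\codim\Omega$ is its codimension in $\rep$.

\subsection{$K$-polynomials and Grothendieck polynomials}
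Label the standard basis of $E_k$ by variables $\bu^k=(u^k_1,\dots,u^k_{d_k})$.
A matrix entry with row label $x$ and column label $y$ is given degree $x/y$, in
multiplicative notation. The \emph{$K$-polynomial} of a homogeneous subvariety of
a positively graded affine space is its Hilbert series divided by that of the
ambient space. Replacing each variable $x$ by $1-x$ and taking the lowest-degree
part gives the \emph{multidegree}, whose degree is the codimension
\cite[Ch.~8]{MS}. For $\Omega\subseteq\rep$ we write these as $K\cQ_\Omega(\bu)$
and $\cQ_\Omega(\bu)$.

We identify $v\in S_m$ with the matrix having ones in the positions $(i,v(i))$.
Its length is $\ell(v)$, and $\tau_i$ is the transposition $(i,i+1)$. The
\emph{double Grothendieck polynomials} $\fG_v(\ba;\bb)$ are determined by
\[
\fG_{w_0}=\prod_{i+j\le m}\Bigl(1-\frac{a_i}{b_j}\Bigr),\qquad
\fG_{v\tau_i}=\frac{a_{i+1}\fG_v-a_i\,\fG_v|_{a_i\leftrightarrow a_{i+1}}}{a_{i+1}-a_i}
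\quad\text{if }v(i)>v(i+1),
\]
where $w_0$ is the longest permutation. The procedure that gives multidegrees
turns $\fG_v$ into the \emph{double Schubert polynomial} $\fS_v$, of degree
$\ell(v)$. For a $p\times q$ partial permutation matrix $w$, let
$c(w)\in S_{p+q}$ be the shortest permutation with northwest corner $w$. Then
$\fG_w:=\fG_{c(w)}$ involves only $a_1,\dots,a_p$ and $b_1,\dots,b_q$.

\subsection{Lacing diagrams}
A \emph{lacing diagram} is a point $\bw=(w_1,\dots,w_n)$ of $\rep$ made of partial
permutation matrices. It is drawn with a column of $d_k$ dots for the basis of
$E_k$, numbered from the top, and a segment for each entry $1$. The connected
components are the \emph{laces}. By the classification of type $A$
representations \cite{Gabriel,AdF}, every orbit contains a lacing diagram, and two
lacing diagrams are in the same orbit exactly when they have equally many laces
with end columns $p,q$, for all $p\le q$. Put
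\[
\fG_\bw(\bu)=\prod_{k\text{ right}}\fG_{w_k}(\bu^{k-1};\bu^k)
\prod_{k\text{ left}}\fG_{\rot(w_k)}(\widetilde\bu^{k};\widetilde\bu^{k-1}),
\]
where $\rot$ turns a matrix by $180^\circ$ and a tilde reverses an alphabet.
Define $\fS_\bw$ likewise.

Let $S_\bd=\prod_{k=1}^nS_{d_{k-1}+d_k}$, and let $|\bv|=\sum_k\ell(v_k)$ for
$\bv=(v_1,\dots,v_n)\in S_\bd$. To draw $v_k$, pad columns $k-1$ and $k$ to
$d_{k-1}+d_k$ dots each, adding \emph{virtual} dots below the \emph{real} ones if
$k$ is right and above them if $k$ is left. Then join the $i$th dot on the left to
the $v_k(i)$th dot on the right. The \emph{extension} of $\bw$ is the shortest
$\bv\in S_\bd$ whose segments between real dots are those of $\bw$. Thus
$v_k=c(w_k)$ if $k$ is right. If $k$ is left, the picture of $v_k$ turned by
$180^\circ$ is that of $c(\rot(w_k))$. We identify $\bw$ with its extension. By
the usual description of shortest double coset representatives, $\bv\in S_\bd$ is
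then a lacing diagram if and only if
\begin{equation}\label{eq:lacing}
\parbox{0.8\textwidth}{in each $v_k$, no two segments with virtual left ends
cross, and no two segments with virtual right ends cross.}
\end{equation}
The set $W(\Omega)$ of \emph{minimal} lacing diagrams consists of those
$\bw\in\Omega^\circ$ with $|\bw|$ least.

Let $\bv\in S_\bd$ and choose two adjacent real dots in a column $k$ with
$0<k<n$. A pair of segments of $v_k$ ends at these dots, and a pair of segments of
$v_{k+1}$ starts there. In each pair we may exchange the two ends at these dots,
which gives four elements of $S_\bd$ in all. In three of them, at least one of
the pairs crosses:
\[
\begin{tikzpicture}[scale=0.7]
\draw[thick] (0,0)--(1,1)--(2,1) (0,1)--(1,0)--(2,0);
\draw[thick] (4,0)--(5,1)--(6,0) (4,1)--(5,0)--(6,1);
\draw[thick] (8,0)--(9,0)--(10,1) (8,1)--(9,1)--(10,0);
\foreach \x in {0,1,2,4,5,6,8,9,10}{\fill (\x,0) circle (3pt);\fill (\x,1) circle (3pt);}
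\node at (3,0.5) {$\longleftrightarrow$};
\node at (7,0.5) {$\longleftrightarrow$};
\end{tikzpicture}
\]
A \emph{move} replaces one of these three by another. It is a \emph{$K$-theoretic
transformation} if all three are lacing diagrams. (For a move applied to a lacing
diagram, \eqref{eq:lacing} shows that this is the condition in \cite{BR07,KKR}
that each outer pair of dots contain a real dot.) The set $KW(\Omega)$ of
\emph{$K$-theoretic} lacing diagrams consists of everything reachable from
$W(\Omega)$ by $K$-theoretic transformations.

\subsection{Pipe dreams and Kazhdan--Lusztig varieties}
A \emph{wiring diagram} is the picture of a word in the $\tau_i$: it has $m$ pipes
running from left to right, and the letter $\tau_i$ is a crossing of the pipes in
positions $i,i+1$ from the top. Its \emph{permutation} sends the initial position
of each pipe to the final one. It is \emph{reduced} if no two pipes cross twice.
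By the pipes of a permutation we mean those of a reduced diagram for it.

Any diagram can be made reduced using the braid and commutation relations and
$\tau_i\tau_i=\tau_i$. The permutation of the result is the \emph{Demazure
product} $\delta$ of the diagram. We use the following standard facts (see
\cite[\S3]{KM}). The number of crossings is at least the length of the
permutation and at least $\ell(\delta)$, and equality in either case means that
the diagram is reduced. Every word has a reduced subword with the same Demazure
product. If the word begins (or ends) with $\tau_i$, then the pipes of $\delta$
that begin (or end) in positions $i,i+1$ cross.

Now fix a reduced diagram $D$. We call its pipes \emph{wires} and label them by
distinct variables. Let $\ba$ and $\bb$ be the lists of labels read down its left
and right edges. A \emph{pipe dream} on $D$ is a subset $P$ of its crossings,
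viewed as the wiring diagram in which all other crossings are replaced by pairs of
elbows. Let $\wt(P)$ be the product of $1-x/y$ over the crossings in $P$, where
$x$ and $y$ label the descending and ascending wires of $D$ at that crossing.

Let $A_D$ be the affine space of matrices, with rows labeled by $\ba$ and columns
by $\bb$, whose $(x,y)$ entry is $1$ if $x=y$, arbitrary if wire $x$ descends
across wire $y$, and $0$ otherwise. This is the usual model of an opposite
Schubert cell. With $B_-$ and $B_+$ the groups of invertible lower and upper
triangular matrices, the \emph{Kazhdan--Lusztig variety} of $v\in S_m$ is
$Y_v=A_D\cap\overline{B_-vB_+}$.

\begin{theorem}[{\cite{Graham,Willems,BR04}, \cite[\S2 and Thm.~4.5]{WY}}]\label{thm:KL}
For every $v\in S_m$,
\begin{equation}\label{eq:subword}
\fG_v(\ba;\bb)=\sum_{P:\ \delta(P)=v}(-1)^{|P|-\ell(v)}\wt(P).
\end{equation}
If $Y_v$ is nonempty, then it is the closure of $A_D\cap B_-vB_+$, it has
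codimension $\ell(v)$ in $A_D$, and its $K$-polynomial is \eqref{eq:subword}.
\end{theorem}

The statements in \cite{BR04,WY} use one particular reduced word for $D$. The sum
does not depend on that choice, by the Yang--Baxter equation of \cite{FK}.

\section{The Zelevinsky map and the pipe formula}

\subsection{The wiring diagram of a quiver}\label{sect:D}
\emph{Cable $k$} is a bundle of $d_k$ parallel wires, labeled by $\bu^k$ from top
to bottom. Arrange the cables down the left edge in the order
\begin{equation}\label{eq:in}
(k:\ k\text{ left, decreasing}),\quad 0,\quad (k:\ k\text{ right, increasing}).
\end{equation}
We build $D$ in steps $k=1,\dots,n$. In step $k$, cable $k-1$ moves down if $k$ is
right and up if $k$ is left. It crosses, one after another, all cables $j\ge k$
such that arrow $j$ has the same direction as arrow $k$. This makes sense because,
by induction, the cables $k-1,\dots,n$ are consecutive before step $k$ and are
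ordered as in \eqref{eq:in}, with $k-1$ in the role of $0$. The diagram $D$ is
reduced, and the order down its right edge is
\begin{equation}\label{eq:out}
(k-1:\ k\text{ left, increasing}),\quad n,\quad (k-1:\ k\text{ right, decreasing}).
\end{equation}
Step $k$ begins with the crossings of cable $k-1$ and cable $k$, which form
\emph{box $k$}. The crossings in no box are called \emph{frozen}, and they form a
pipe dream $P_*$. Figure \ref{fig:D} shows our running example.

\begin{figure}[ht]
\begin{tikzpicture}[x=0.8cm,y=-0.6cm]
\fill[gray!25] (1,2.7) rectangle (3,5.3);
\fill[gray!25] (4,1.7) rectangle (6,4.3);
\fill[gray!25] (9,2.7) rectangle (10,4.3);
\fill[gray!25] (11,3.7) rectangle (12,5.3);
\draw[thick] (0,1) node[left]{$u^3_1$}--(6,1)--(8,3)--(9,3)--(10,4)--(11,4)--(12,5)--(13,5) node[right]{$u^3_1$};
\draw[thick] (0,2) node[left]{$u^2_1$}--(4,2)--(6,4)--(9,4)--(10,3)--(13,3) node[right]{$u^2_1$};
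\draw[thick] (0,3) node[left]{$u^0_1$}--(1,3)--(4,6)--(13,6) node[right]{$u^0_1$};
\draw[thick] (0,4) node[left]{$u^1_1$}--(1,4)--(2,3)--(4,3)--(5,2)--(6,2)--(7,1)--(13,1) node[right]{$u^1_1$};
\draw[thick] (0,5) node[left]{$u^1_2$}--(2,5)--(3,4)--(5,4)--(6,3)--(7,3)--(8,2)--(13,2) node[right]{$u^1_2$};
\draw[thick] (0,6) node[left]{$u^4_1$}--(3,6)--(4,5)--(11,5)--(12,4)--(13,4) node[right]{$u^4_1$};
\fill (3.5,5.5) circle (2.5pt);
\fill (6.5,1.5) circle (2.5pt);
\fill (7.5,2.5) circle (2.5pt);
\end{tikzpicture}
\caption{The diagram $D$ for $0\to1\leftarrow2\leftarrow3\to4$ and
$\bd=(1,2,1,1,1)$. Boxes are shaded and frozen crossings are marked with dots.}
\label{fig:D}
\end{figure}

Boxes $k$ and $k+1$ cut cable $k$ into three parts, which we call, from left to
right, its \emph{entry}, \emph{link} and \emph{exit}. Cable $0$ has only a link
and an exit, and cable $n$ only an entry and a link. By construction,
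\begin{equation}\label{eq:frozen}
\parbox{0.8\textwidth}{every frozen crossing is between the exit of a cable $q$
and the entry of a cable $p>q+1$.}
\end{equation}

For $\bv\in S_\bd$, let $D(\bv)$ be obtained from $D$ by replacing each box $k$
with a reduced diagram of $v_k$. It has $|\bv|+|P_*|$ crossings. The links are
attached to the real dots of the $v_k$, and the entries and exits to the virtual
dots. Say that a pipe has \emph{type} $(p,q)$ if it starts in a position of cable
$p$ in \eqref{eq:in} and ends in a position of cable $q$ in \eqref{eq:out}. In
$D(\bv)$, such a pipe follows the entry of cable $p$, the links of cables
$p,\dots,q$, and the exit of cable $q$. In particular $q\ge p-1$.

Now let $\bw\in\Omega^\circ$ be a lacing diagram. The pipes of $D(\bw)$ with
$p\le q$ trace out its laces. Those with $q=p-1$ join two virtual dots of box $p$,
and there are $\rank w_p$ of them. So the number of pipes of type $(p,q)$ is
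\begin{equation}\label{eq:types}
\begin{cases}
\text{the number of laces with end columns }p,q&\text{if }p\le q,\\
\rank w_p&\text{if }p=q+1,\\
0&\text{if }p>q+1.
\end{cases}
\end{equation}
These numbers depend only on $\Omega$, and they determine $\Omega$. The
permutations in $S_d$ having these numbers of pipes of each type form a double
coset $C(\Omega)$ of the Young subgroups given by \eqref{eq:in} and
\eqref{eq:out}. Hence for any lacing diagram $\bw$,
\begin{equation}\label{eq:coset}
\bw\in\Omega^\circ\iff\text{the permutation of $D(\bw)$ lies in }C(\Omega).
\end{equation}
The \emph{Zelevinsky permutation} $v(\Omega)$ is the unique shortest element of
$C(\Omega)$. It is the least element of $C(\Omega)$ in Bruhat order, and two of
its pipes that start in the same cable, or end in the same cable, do not cross.

\begin{lemma}\label{lem:frozen}
Every pipe dream $P$ on $D$ with $\delta(P)=v(\Omega)$ contains $P_*$.
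\end{lemma}

\begin{proof}
Passing to a subset, we may assume that $P$ is reduced, so that its permutation is
$v(\Omega)$. Suppose $P$ omits a frozen crossing made in an upward step, and take
a highest such crossing. There a descending wire $x$ of some cable $p$ meets an
ascending wire $y$ of some cable $q$, with $p>q+1$. All earlier crossings on $x$
and all later crossings on $y$ are frozen, made in upward steps, and higher, so
they lie in $P$. Therefore a pipe of $P$ follows $x$ from the left edge, turns at
the elbow, and follows $y$ to the right edge. It has type $(p,q)$, contrary to
\eqref{eq:types}. For downward steps, exchange top and bottom in this argument.
\end{proof}

\subsection{The Zelevinsky map}
The labels of rows and columns let us view matrices in $A_D$ as endomorphisms of
$E$. Then $A_D=1+\frl+\frr$, where
\[
\frl=\bigoplus_{k\le j\text{ both left}}\Hom(E_j,E_{k-1}),\qquad
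\frr=\bigoplus_{k\le j\text{ both right}}\Hom(E_{k-1},E_j).
\]
The summands with $k=j$ make up $\rep\subseteq\frl\oplus\frr$, and the remaining
coordinates correspond to the frozen crossings. Both $\frl$ and $\frr$ are
nilpotent algebras, and $\frl\frr=\frr\frl=0$ because no arrow is both left and
right. For $L\in\frl$ and $R\in\frr$, put $\zeta(L,R)=(1-L)(1-R)^{-1}$. Then
\begin{equation}\label{eq:expand}
\zeta(L,R)=-L+(1-R)^{-1},\qquad \zeta(L,R)^{-1}=-R+(1-L)^{-1}.
\end{equation}
Inversion is an automorphism of the variety $1+\frr$, so
$\zeta\colon\frl\oplus\frr\to A_D$ is an isomorphism of varieties. It commutes
with conjugation by $GL(\bd)$, and in particular it respects the gradings.

\begin{proposition}\label{prop:zeta}
For every quiver locus $\Omega$ we have $\zeta(\Omega)=Y_{v(\Omega)}$.
\end{proposition}

\begin{proof}
Write $v=v(\Omega)$. Let $F_-$ be the partial flag in $E$ obtained by adding up
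the $E_k$ in the order \eqref{eq:in}, and let $F_+$ be obtained in the same way
from the reverse of \eqref{eq:out}. Their stabilizers are the block triangular
groups $H_-\supseteq B_-$ and $H_+\supseteq B_+$. The double coset $H_-gH_+$ of an
invertible $g$ records the relative position of the flags $F_-g$ and $F_+$.
Explicitly, take a basis of $E$ adapted to both flags, and give a basis vector
type $(p,q)$ if it is added at the step indexed by $p$ in the first flag and by
$q$ in the second. Then $g\in H_-vH_+$ if and only if the numbers of basis vectors
of each type are \eqref{eq:types}.

We first show that $\zeta(\Omega^\circ)\subseteq H_-vH_+$. By equivariance it is
enough to treat a lacing diagram $(L,R)\in\Omega^\circ$. Applying $1-R$ to both
flags, we must compare $F_-(1-L)$ with $F_+(1-R)$. Both are direct sums over the
laces, so consider one lace, with dots $e_p,\dots,e_q$. Let $k$ range over
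$p<k\le q$ and set $f_k=e_k-e_{k-1}$. Since $\sum_kf_k=e_q-e_p$, we can define
\[
f=e_p+\sum_{k\text{ left}}f_k=e_q-\sum_{k\text{ right}}f_k.
\]
On the span of this lace, the two flags are generated by the sequences
\begin{align*}
F_-(1-L)&:\quad(f_k:\ k\text{ left, decreasing}),\quad e_p,\quad
(e_k:\ k\text{ right, increasing}),\\
F_+(1-R)&:\quad(f_k:\ k\text{ right, increasing}),\quad e_q,\quad
(e_{k-1}:\ k\text{ left, decreasing}).
\end{align*}
In each sequence, replace the middle term by $f$ and each later term by the
corresponding $f_k$. This changes neither flag, because
$e_k=e_p+\sum_{i\le k}f_i$ and $e_{k-1}=e_q-\sum_{i\ge k}f_i$. So $f$ and the
$f_k$ form a basis adapted to both flags, in which $f$ has type $(p,q)$ and $f_k$
has type $(k,k-1)$. Summing over the laces gives \eqref{eq:types}, as required.

Conversely, suppose that $g=\zeta(L,R)\in B_-vB_+$ with $L\in\frl$ and
$R\in\frr$. By \eqref{eq:in} and \eqref{eq:out}, the blocks $(j,k-1)$ with $k<j$
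both left form a northwest-justified region of the matrix. By \eqref{eq:types},
$v$ vanishes on this region, and hence so does $g$. In the inverse matrix, the
blocks $(k-1,j)$ with $k<j$ both right form a southeast-justified region on which
$v^{-1}$ vanishes, and hence so does $g^{-1}\in B_+v^{-1}B_-$. Now
\eqref{eq:expand} shows that $(L,R)\in\rep$. By the previous paragraph, distinct
orbits are sent to distinct double cosets, so $(L,R)\in\Omega^\circ$. Thus
\[
A_D\cap B_-vB_+\ \subseteq\ \zeta(\Omega^\circ)\ \subseteq\ A_D\cap H_-vH_+\
\subseteq\ Y_v,
\]
the last inclusion because $v$ is the Bruhat-least element of $C(\Omega)$. Take
closures and apply Theorem~\ref{thm:KL}.
\end{proof}

\begin{corollary}[Pipe formula]\label{cor:pipe}
We have $\codim\Omega=\ell(v(\Omega))-|P_*|$, and
\begin{equation}\label{eq:pipe}
K\cQ_\Omega(\bu)=\sum_{P\supseteq P_*,\ \delta(P)=v(\Omega)}
(-1)^{|P\setminus P_*|-\codim\Omega}\,\wt(P\setminus P_*).
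\end{equation}
\end{corollary}

\begin{proof}
As a subvariety of $\frl\oplus\frr$, the locus $\Omega$ has codimension
$\codim\Omega+|P_*|$ and $K$-polynomial $\wt(P_*)\,K\cQ_\Omega$. By Proposition
\ref{prop:zeta}, these are the codimension and $K$-polynomial of $Y_{v(\Omega)}$
in $A_D$. Apply Theorem \ref{thm:KL} and Lemma \ref{lem:frozen}, and cancel
$\wt(P_*)$.
\end{proof}

\section{The component formula}

\subsection{Demazure products of lacing diagrams}
For a pipe dream $P\supseteq P_*$, let $P_k$ be its part in box $k$, and put
$\pi(P)=(\delta(P_1),\dots,\delta(P_n))\in S_\bd$. Reducing the boxes first, we
see that
\begin{equation}\label{eq:assoc}
\delta(P)=\delta(D(\pi(P))).
\end{equation}

\begin{proposition}\label{prop:KW}
We have $KW(\Omega)=\{\bv\in S_\bd:\delta(D(\bv))=v(\Omega)\}$. Every $\bw$ in
this set has $|\bw|\ge\codim\Omega$, with equality if and only if
$\bw\in W(\Omega)$.
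\end{proposition}

\begin{proof}
Call the set on the right $X$. Since $K\cQ_\Omega\ne0$, the sum \eqref{eq:pipe}
has a term, so $X$ is nonempty by \eqref{eq:assoc}.

\emph{Step 1: $X$ is closed under moves and consists of lacing diagrams.}
The braid relations let a crossing of two adjacent wires of a cable slide along
its entry, link or exit without changing the Demazure product. Sliding along a
link and using $\tau_i\tau_i=\tau_i$ shows that $X$ is closed under moves.

Let $\bv\in X$, and suppose that two segments of $v_k$ with virtual left ends
cross. Then two segments with adjacent virtual left ends cross, and $v_k$ has a
reduced diagram beginning with that crossing. Slide it along the entry of cable
$k$ to the left edge. It follows that two pipes of $v(\Omega)$ starting in cable
$k$ cross, which is false. The same argument applies to virtual right ends, so
\eqref{eq:lacing} holds. It also shows that no two segments of $v_1$ with real
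left ends cross.

\emph{Step 2: moves take any $\bv\in X$ to some $\bw\in X$ with $D(\bw)$ reduced.}
Suppose that two segments of some $v_k$ with real left ends cross. Then $k>1$, and
two segments with adjacent real left ends cross. At these two dots, apply the move
that leaves a crossing on the left side only. This lowers $\sum_k k\,\ell(v_k)$,
so we eventually reach $\bw\in X$ in which no two segments with real left ends
cross. By \eqref{eq:lacing}, each crossing in box $k$ of $D(\bw)$ is then between
a pipe arriving on the entry of cable $k$ and a pipe arriving on the link of cable
$k-1$.

Take two pipes of $D(\bw)$, of types $(p,q)$ and $(p',q')$ with $p\le p'$. If they
cross in a box, it must be box $p'$, and then $p'\le q+1$. Suppose instead that
they meet at a frozen crossing. Since $p\le p'\le q'+1$, \eqref{eq:frozen} shows
that it lies on the exit followed by the first pipe and the entry followed by the
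second, and that $p'>q+1$. The two cases exclude each other. Each accounts for at
most one crossing, because the diagram in box $p'$ and the diagram $D$ are
reduced. Hence $D(\bw)$ is reduced.

\emph{Step 3: $W(\Omega)=\{\bw\in X:D(\bw)\text{ is reduced}\}$.}
By \eqref{eq:coset}, every lacing diagram $\bw\in\Omega^\circ$ satisfies
$|\bw|+|P_*|\ge\ell(v(\Omega))$, with equality exactly when $D(\bw)$ is a reduced
diagram of $v(\Omega)$. Conversely, any $\bw\in X$ with $D(\bw)$ reduced lies in
$\Omega^\circ$, again by \eqref{eq:coset}. Such a $\bw$ exists by Step 2. So the
bound is attained, and the claim follows.

By Step 1, the moves within $X$ are $K$-theoretic transformations. Steps 1 and 3
now give $KW(\Omega)\subseteq X$. Since moves are reversible, Steps 2 and 3 give
$X\subseteq KW(\Omega)$. Finally, every $\bw\in X$ has
$|\bw|+|P_*|\ge\ell(v(\Omega))$, with equality exactly when $D(\bw)$ is reduced.
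The last assertion therefore follows from Step 3 and Corollary \ref{cor:pipe}.
\end{proof}

\subsection{The formula in arbitrary orientation}
It remains to add up the pipe dreams in each box.

\begin{theorem}[Component formula]\label{thm:component}
Let $\Omega$ be a quiver locus for a type $A$ quiver with any orientation and any
dimension vector. Then
\[
K\cQ_\Omega(\bu)=\sum_{\bw\in KW(\Omega)}(-1)^{|\bw|-\codim\Omega}\,\fG_\bw(\bu)
\qquad\text{and}\qquad
\cQ_\Omega(\bu)=\sum_{\bw\in W(\Omega)}\fS_\bw(\bu).
\]
\end{theorem}

\begin{proof}
Group the terms of \eqref{eq:pipe} by the value of $\pi(P)$. By \eqref{eq:assoc}
and Proposition \ref{prop:KW},
\[
K\cQ_\Omega(\bu)=\sum_{\bw\in KW(\Omega)}(-1)^{|\bw|-\codim\Omega}
\prod_{k=1}^n\ \sum_{P_k:\ \delta(P_k)=v_k}(-1)^{|P_k|-\ell(v_k)}\wt(P_k),
\]
where $(v_1,\dots,v_n)$ is the extension of $\bw$ and $P_k$ runs over pipe dreams
on box $k$. If $k$ is right, then \eqref{eq:subword}, applied to this box,
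evaluates the inner sum as
\[
\fG_{c(w_k)}(\bu^{k-1},\bu^k;\,\bu^k,\bu^{k-1})=\fG_{w_k}(\bu^{k-1};\bu^k).
\]
If $k$ is left, first turn the box by $180^\circ$. This respects Demazure
products, and it preserves weights because descending wires remain descending.
Then \eqref{eq:subword} evaluates the inner sum as
\[
\fG_{c(\rot(w_k))}(\widetilde\bu^{k},\widetilde\bu^{k-1};\,
\widetilde\bu^{k-1},\widetilde\bu^{k})
=\fG_{\rot(w_k)}(\widetilde\bu^{k};\widetilde\bu^{k-1}).
\]
The product over $k$ is thus $\fG_\bw(\bu)$, which proves the first formula. For
the second, replace each variable $x$ by $1-x$ and take the terms of degree
$\codim\Omega$. By Proposition \ref{prop:KW}, only the $\bw\in W(\Omega)$
contribute, and each contributes $\fS_\bw(\bu)$.
\end{proof}

In the running example, let $\Omega$ be the hypersurface where the two
$1\times2$ matrices over arrows $1$ and $2$ are linearly dependent. Its dense
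orbit has one lace from column $0$ to column $4$ and one isolated dot in column
$1$, and $v(\Omega)=314265$. A pipe dream for $v(\Omega)$ in Figure \ref{fig:D}
consists of $P_*$ together with the first crossing of box $1$, the second crossing
of box $2$, or both. These choices give the three elements of $KW(\Omega)$. With
$x=u^0_1/u^1_1$ and $y=u^2_1/u^1_2$, the theorem reads
\[
K\cQ_\Omega=(1-x)+(1-y)-(1-x)(1-y)=1-xy,
\]
and $xy$ is indeed the degree of the determinant that cuts out $\Omega$.

\end{document}
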